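\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SP}{\operatorname{SP}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\frf}{\mathfrak f\mathfrak r\mathfrak f}

\begin{document}

\title[A generalized dimension subgroup]{A generalized dimension subgroup and the Jordan triple product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a group $G=F/R$ whose abelianization has no $2$-torsion, Mikhailov and Passi identified the quotient of $F\cap(1+\frf+\mathfrak f^4)$ by $[R,R,F]\gamma_4(F)$ with the derived functor $L_1\SP^3(G_{ab})$, and so related it to $H_7K(G_{ab},2)$. We deduce their theorem from the expression of a triple commutator as a difference of two Jordan triple products. The argument also shows what happens in the presence of $2$-torsion.
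\end{abstract}

\maketitle

\noindent MSC2010: 18E25, 20C05, 20C07

\section*{Introduction}

Let $G=F/R$ be a group, with $F$ free, and let $\mathfrak f$ and $\mathfrak r$ be the ideals of the integral group ring $\mathbb Z[F]$ generated by $F-1$ and $R-1$. To a two-sided ideal $\mathfrak a$ of $\mathbb Z[F]$ one attaches the \emph{generalized dimension subgroups} $D(n,\mathfrak a)=F\cap(1+\mathfrak a+\mathfrak f^n)$. Such a subgroup usually contains an evident product of commutator subgroups, and the problem is to describe the quotient. This paper concerns
$$
\mathcal D(F,R):=\frac{D(4,\frf)}{[R,R,F]\gamma_4(F)},
$$
where $\gamma_n(F)$ is the lower central series and $[R,R,F]=[[R,R],F]$. The main theorem of Mikhailov and Passi in \cite{MP1} (Theorem 13 there) says that, when $G_{ab}$ is $2$-torsion-free, $\mathcal D(F,R)$ is the value at $G_{ab}$ of the first Dold--Puppe derived functor $L_1\SP^3$ of the symmetric cube, and there is a natural short exact sequence
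$$
\mathcal D(F,R)\hookrightarrow H_7K(G_{ab},2)\twoheadrightarrow\Tor(G_{ab},\mathbb Z/3).
$$

The proof in \cite{MP1} starts from a basis of $F$ adapted to the invariant factors of $G_{ab}$. Generators of $D(4,\frf)$ are found by a long calculation with basic commutators, partial derivatives and divisibility conditions. They are then matched with generators of $L_1\SP^3(G_{ab})$, by means of Jean's presentation of this functor \cite{Jean} and a computation of its cross-effects.

The work closest to ours is the later paper \cite{MP2} of the same authors. In \S3.3 of that paper the Koszul complex is used to exhibit $L_1\SP^3(G_{ab})$ as the kernel of a map from $\gamma_3(F)/[R,R,F]\gamma_4(F)$ to $G_{ab}\otimes\SP^2(F_{ab})$; the underlying description of the third Lie power goes back to Schlesinger (see \cite{BM}, \S2.1). In \cite{MP2}, \S4, this is applied to a different ideal, $\mathfrak f(\gamma_2(F)-1)+\mathfrak r\mathfrak f^2$. The idea of working with the Koszul complex is taken from there and from the quadratic case in \cite{MP1}, Theorem 12. What we add is a direct passage from that complex to the ideal $\frf$. It is provided by the identity
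$$
[[a,b],c]=(abc+cba)-(bac+cab),
$$
which is classical in the theory of Jordan triple systems (see \cite{Meyberg}). The triple product $abc+cba$ is symmetric in its outer arguments and keeps $b$ in the middle, and the middle is the only position on which $\frf$ imposes a condition.

In Section 1 we use this identity to recognize $\mathcal D(F,R)$ as a Koszul homology group (Theorem \ref{koszul}). This replaces all the calculations described above, and it applies to $F$ of any rank. In Section 2 the theorem of Mikhailov and Passi (Theorem \ref{main}) follows at once from two known facts about abelian groups. Both are quoted in \cite{MP1} as well; we include their short proofs to keep the paper self-contained. Finally, Theorem \ref{general} gives an exact sequence for $\mathcal D(F,R)$ valid for every group $G$.

The classical facts that we use about free group rings and about derived functors can be found in \cite{Gupta} and \cite{DP} respectively.

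\section{Generalized dimension subgroups}

Throughout, we put
$$
P=F_{ab},\qquad Q=R\gamma_2(F)/\gamma_2(F),\qquad A=P/Q=G_{ab}.
$$
The groups $P$ and $Q$ are free abelian. For an abelian group $M$ we write $M/n=M/nM$ and ${}_2M=\{m\in M\mid 2m=0\}$. Naturality refers to homomorphisms of pairs $(F,R)\to(F_1,R_1)$.

For $a,b,c\in P$, let
$$
[a,b,c]=a\otimes b\otimes c-b\otimes a\otimes c-c\otimes a\otimes b+c\otimes b\otimes a.
$$
Let $[P,P,P]\subseteq P^{\otimes3}$ be the subgroup generated by all these brackets, and $[Q,Q,P]$ the subgroup generated by those with $a,b\in Q$.

By the theorem of Magnus and Witt (see \cite{Gupta}, Chapter I), the graded ring $\bigoplus_n\mathfrak f^n/\mathfrak f^{n+1}$ is the tensor algebra of $P\cong\mathfrak f/\mathfrak f^2$, and $F\cap(1+\mathfrak f^n)=\gamma_n(F)$. Thus $D(4,\frf)\subseteq\gamma_3(F)$, and $w\mapsto w-1$ embeds $\gamma_3(F)/\gamma_4(F)$ in $\mathfrak f^3/\mathfrak f^4=P^{\otimes 3}$, taking triple commutators to brackets. The images of $\gamma_3(F)$, $[R,R,F]$ and $\frf$ in $P^{\otimes3}$ are $[P,P,P]$, $[Q,Q,P]$ and $P\otimes Q\otimes P$. Hence
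\begin{equation}\label{magnus}
\mathcal D(F,R)\cong\frac{[P,P,P]\cap(P\otimes Q\otimes P)}{[Q,Q,P]}.
\end{equation}

Let $N$ be the kernel of the multiplication map $P\otimes\SP^2(P)\to\SP^3(P)$. Since the transpositions $(12)$ and $(23)$ generate the symmetric group on three letters, $N$ is generated by the elements
$$
\kappa(a,b,c)=b\otimes ac-a\otimes bc,\qquad a,b,c\in P.
$$
Set
$$
Z=N\cap(Q\otimes\SP^2(P)),\qquad B=\langle\kappa(a,b,c)\mid a,b\in Q,\ c\in P\rangle.
$$
These are the cycles and the boundaries in the middle term of the Koszul complex
$$
\Lambda^2(Q)\otimes P\to Q\otimes\SP^2(P)\to\SP^3(P).
$$

\begin{theorem}\label{koszul}
If $A$ is $2$-torsion-free, then there is a natural isomorphism $\mathcal D(F,R)\cong Z/B$.
\end{theorem}

\begin{proof}
For an abelian group $M$, consider the Jordan triple product
$$
j_M\colon M\otimes\SP^2(P)\to P\otimes M\otimes P,\qquad
m\otimes ac\mapsto a\otimes m\otimes c+c\otimes m\otimes a.
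$$
Let $\{x_i\}$ be any ordered basis of $P$. The component of $j_M(\sum_{i\le k}m_{ik}\otimes x_ix_k)$ in $x_i\otimes M\otimes x_k$ is $m_{ik}$, $2m_{ii}$ or $m_{ki}$, according as $i<k$, $i=k$ or $i>k$. Therefore
\begin{equation}\label{kernel}
\ker j_M=\bigoplus_i{}_2M\otimes x_i^2.
\end{equation}
In particular $j_P$ is injective. Since
$$
j_P(\kappa(a,b,c))=[a,b,c],
$$
it maps $N$ isomorphically onto $[P,P,P]$, and $B$ onto $[Q,Q,P]$.

For $z\in P\otimes \SP^2(P)$, let $\bar z$ denote its image in $A\otimes\SP^2(P)$. The element $j_P(z)$ lies in $P\otimes Q\otimes P$ exactly when its image in $P\otimes A\otimes P$, which is $j_A(\bar z)$, vanishes. So, with no assumption on $A$, (\ref{magnus}) becomes a natural isomorphism
\begin{equation}\label{key}
\mathcal D(F,R)\cong\{z\in N\mid j_A(\bar z)=0\}/B.
\end{equation}
If ${}_2A=0$, then $j_A$ is injective by (\ref{kernel}). The condition in (\ref{key}) then reads $\bar z=0$, that is, $z\in Z$.
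\end{proof}

\section{Derived functors}

Let $X$ be the Dold--Kan transform of the resolution $Q\hookrightarrow P$ of $A$. The derived functors \cite{DP} of a functor $T$ on abelian groups are $L_iT(A)=\pi_iT(X)$. They are the homology groups of $T(X)$ for the differential $\partial=\sum(-1)^id_i$, and may be computed modulo degenerate elements. Explicitly, $X_p=P\oplus Q^{\oplus p}$, and the images of the $p$ degeneracies $X_{p-1}\to X_p$ are obtained by leaving out each of the $p$ copies of $Q$ in turn. On the summand $Q$ of $X_1$, the face $d_0$ is the inclusion in $X_0=P$, and $d_1=0$.

The following two lemmas are known. The first is a special case of the fact that Koszul complexes compute the derived functors of symmetric powers (see \cite{Kock}; \cite{BM}, \S2.3). For the second, see \cite{Jean}, \S3.1, and \cite{BM}, \S2.2.

\begin{lemma}\label{sp}
There is a natural isomorphism $L_1\SP^3(A)\cong Z/B$.
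\end{lemma}

\begin{proof}
Modulo degenerate elements, $\SP^3(X_1)$ is
$$
C=\bigoplus_{i=1}^3\SP^i(Q)\otimes\SP^{3-i}(P),
$$
and $\partial\colon C\to\SP^3(P)$ is multiplication. Likewise $\SP^3(X_2)$ is generated, modulo degenerate elements, by the products $s_0(u)s_1(v)w$, where $u,v$ are monomials of positive degree in $Q$ and $w$ is a monomial in $P$. The boundary of such a product is $u\otimes vw-uv\otimes w$. Hence
$$
r_1\cdots r_i\otimes w\mapsto r_1\otimes r_2\cdots r_iw+B,
$$
which is symmetric in $r_1,\dots,r_i$ by the definition of $B$, maps $C$ modulo boundaries to $(Q\otimes\SP^2(P))/B$. The inclusion of the summand $i=1$ induces an inverse, since for $a,b\in Q$ both $a\otimes bc$ and $b\otimes ac$ are homologous to $ab\otimes c$. Passing to the kernels of the maps to $\SP^3(P)$ gives the result.
\end{proof}

\begin{lemma}\label{homology}
If $A$ is $2$-torsion-free, then there is a natural exact sequence
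$$
0\to L_1\SP^3(A)\to H_7K(A,2)\to\Tor(A,\mathbb Z/3)\to0.
$$
\end{lemma}

\begin{proof}
Write $\Gamma^d$ for the $d$th divided power functor and $x^{[d]}$ for the divided powers of an element. For a free abelian group $M$, the homology of $K(M,2)$ vanishes in odd degrees, and $H_{2d}K(M,2)=\Gamma^d(M)$ naturally; this is the homology of a product of copies of $\mathbb CP^\infty$, extended by direct limits. The simplicial space $p\mapsto K(X_p,2)$ has realization $K(A,2)$, so there is a spectral sequence, with zero odd rows,
$$
E^2_{p,2d}=L_p\Gamma^d(A)\ \Longrightarrow\ H_{p+2d}K(A,2).
$$
If $p>d$, a monomial of $\Gamma^d(X_p)$ misses some copy of $Q$ and is degenerate, so $E^2_{p,2d}=0$. Thus only $E^2_{1,6}$ remains in total degree $7$, and the terms $E^2_{4,4}$, $E^2_{6,2}$, $E^2_{8,0}$ that could map to it are zero. Hence $H_7K(A,2)\cong L_1\Gamma^3(A)$.

Let $M$ be free abelian with basis $\{x_i\}$. The natural map $\SP^3(M)\to\Gamma^3(M)$ is injective. Its cokernel is the direct sum of cyclic groups generated by the $x_i^{[3]}$, of order $6$, and the $x_i^{[2]}x_k$ with $i\ne k$, of order $2$. In this cokernel $x^{[2]}y$ is biadditive and killed by $2$, while $2x^{[3]}$ is additive and killed by $3$. Since $x_i^{[2]}x_i=3x_i^{[3]}$, these two expressions identify the cokernel with the last term of a natural exact sequence
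$$
0\to\SP^3(M)\to\Gamma^3(M)\to(M/2\otimes M/2)\oplus M/3\to0.
$$

Apply this sequence to $X$. We have $\pi_1(X/n)=\Tor(A,\mathbb Z/n)$ and $\pi_i(X/n)=0$ for $i\geq2$. By hypothesis $X/2$ has homotopy only in degree $0$, and by the K\"unneth formula over $\mathbb Z/2$ so does $X/2\otimes X/2$. The long exact sequence therefore reads
$$
0\to L_1\SP^3(A)\to L_1\Gamma^3(A)\to\Tor(A,\mathbb Z/3)\overset{\delta}{\to}\SP^3(A).
$$
A class in $\pi_1(X/3)$ is represented by some $r\in Q\subseteq X_1$ with $d_0r=3x$, $x\in P$. It lifts to $2r^{[3]}\in\Gamma^3(X_1)$, whose boundary is $2(3x)^{[3]}=9x^3$. This vanishes in $\SP^3(A)$, because $3x\in Q$. So $\delta=0$.
\end{proof}

\begin{theorem}[Mikhailov--Passi \cite{MP1}]\label{main}
Let $F/R$ be a free presentation of a group $G$ such that $G_{ab}$ is $2$-torsion-free. Then there are a natural isomorphism
$$
\frac{D(4,\frf)}{[R,R,F]\gamma_4(F)}\cong L_1\SP^3(G_{ab})
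$$
and a natural exact sequence
$$
0\to\frac{D(4,\frf)}{[R,R,F]\gamma_4(F)}\to H_7K(G_{ab},2)\to\Tor(G_{ab},\mathbb Z/3)\to0.
$$
If $G_{ab}$ is also $3$-torsion-free, this quotient of $D(4,\frf)$ is naturally isomorphic to $H_7K(G_{ab},2)$.
\end{theorem}

\begin{proof}
By Theorem \ref{koszul} and Lemma \ref{sp}, both sides of the first isomorphism are naturally isomorphic to $Z/B$. The exact sequence is then that of Lemma \ref{homology}, and its last term is zero when $G_{ab}$ has no $3$-torsion.
\end{proof}

For arbitrary $G$, a natural embedding $L_1\SP^3(G_{ab})\hookrightarrow\mathcal D(F,R)$ is obtained in \cite{MP1} from higher limits over the category of free presentations. Formula (\ref{key}) gives such an embedding directly, together with its cokernel.

\begin{theorem}\label{general}
For every free presentation $F/R$ of any group $G$, there is a natural exact sequence
$$
0\to L_1\SP^3(G_{ab})\to\frac{D(4,\frf)}{[R,R,F]\gamma_4(F)}\to{}_2(G_{ab})\otimes F_{ab}\overset{\varphi}{\to}\SP^3(G_{ab}),
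$$
where $\varphi(a\otimes x)=a\bar x^2$ and $\bar x$ is the image of $x$ in $G_{ab}$.
\end{theorem}

\begin{proof}
Since $\SP^3(A)=\SP^3(P)/(Q\cdot\SP^2(P))$, an element of $P\otimes\SP^2(P)$ has zero image in $\SP^3(A)$ exactly when it lies in $N+Q\otimes\SP^2(P)$. Hence $z\mapsto\bar z$ gives an exact sequence
$$
0\to Z/B\to N/B\to A\otimes\SP^2(P)\to\SP^3(A).
$$
By (\ref{key}), $\mathcal D(F,R)$ is the preimage of $\ker j_A$ in $N/B$, so
$$
0\to Z/B\to\mathcal D(F,R)\to\ker j_A\to\SP^3(A)
$$
is exact. For $a\in{}_2A$ the element $a\otimes x^2$ of $A\otimes\SP^2(P)$ is additive in $x$, and by (\ref{kernel}) the map $a\otimes x\mapsto a\otimes x^2$ is an isomorphism ${}_2A\otimes P\to\ker j_A$. It remains to apply Lemma \ref{sp}.
\end{proof}

\begin{corollary}
The embedding $L_1\SP^3(G_{ab})\hookrightarrow\mathcal D(F,R)$ of Theorem \ref{general} is onto for every free presentation of $G$ if and only if $G_{ab}$ is $2$-torsion-free.
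\end{corollary}

\begin{proof}
If ${}_2(G_{ab})=0$, the source of $\varphi$ is zero. Otherwise, take $a\in G_{ab}$ of order $2$ and a presentation in which some free generator $x$ lies in $R$. Then $a\otimes x$ is a non-zero element of $\ker\varphi$.
\end{proof}

\end{document}
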